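# Exact doping and bandwidth thresholds for the ferromagnetic insulator in a narrow-band model of Pr₁₋ₓCaₓMnO₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pressure experiments on Pr₁₋ₓCaₓMnO₃ suggest that bandwidth, band filling, or both decide whether ferromagnetism can occur apart from the metallic state. The two roles are separated here by solving the three-dimensional two-orbital Jahn–Teller double-exchange model in the narrow-band limit, for every doping $1/4\le x\le1/2$. No spin, charge, or orbital pattern is assumed. The bandwidth enters the phase diagram through one ratio, $\lambda=2J(4E+U)/t^2$. Away from the phase boundaries, the insulator is a saturated ferromagnet if and only if $x=1/4$ and $\lambda<3/8$, or $x\le3/8$ and $\lambda<3/16$. The solution proves the global stability of the orbital-polaron lattice at $x=1/4$ and yields a second charge-ordered ferromagnet at $x=3/8$. With any easy-axis anisotropy, both ferromagnets of the limiting model have a positive Curie temperature. The electronic gap stays open for every spin configuration.

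## I. Introduction

Pr₁₋ₓCaₓMnO₃ (PCMO) is insulating at ambient pressure. Near $x=1/4$ it is a ferromagnet. Near $x=0.3$ ferromagnetic and antiferromagnetic regions coexist, and at higher doping antiferromagnetism prevails [1,2].

Cui and Tyson [1] used pressure to make three of these compounds metallic. The Curie and metal–insulator temperatures remained distinct at $x=0.25$, coincided over a pressure window at $x=0.30$, and coincided at $x=0.35$. They attributed the difference to bandwidth and/or band filling. Their three samples could neither separate these variables nor give a criterion in terms of them.

Theory has supplied candidate states. Mizokawa, Khomskii, and Sawatzky [3] proposed a body-centered cubic (bcc) lattice of orbital polarons [4] at $x=1/4$, and compared its ferromagnetic and antiferromagnetic forms in Hartree–Fock theory. Hotta and Dagotto [5] studied $x=1/4$, $3/8$, and $1/2$ by mean-field theory and on $4^3$ clusters. At intermediate coupling they found a ferromagnetic insulator only at $x=1/4$. Strong electron–lattice coupling has been treated at low doping [6] and at half doping [7]. High-pressure behavior has been modeled with a two-site system [8] and with one-orbital dynamical mean-field theory for selected spin patterns [9]. To my knowledge, the global ground state of the three-dimensional model has not been established over this doping range.

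This article determines it in the narrow-band limit, allowing noncollinear spins, arbitrary unit cells, and phase separation. The result is a necessary and sufficient condition for saturated ferromagnetism in the insulator, which is the ground-state form of the decoupling reported in Ref. [1]. The work is theoretical, and it does not compute the metal–insulator temperature or its optimal pressure.

## II. Model and Methods

### A. Hamiltonian

The Mn ions form a periodic cubic lattice with even side $L$ and $N=L^3$ sites. The Hund coupling is infinite. The core spins are classical unit vectors $\mathbf S_i$ with spinors $z_i$, and the Jahn–Teller modes $\mathbf Q_i\in\mathbb R^2$ are classical and local:

$$
\begin{aligned}
H={}&-t\sum_{i,a}\big(\langle z_i|z_{i+a}\rangle c^\dagger_{ia}c_{i+a,a}+\text{h.c.}\big)
+\sum_{\langle ij\rangle}\big(Vn_in_j+J\,\mathbf S_i\cdot\mathbf S_j\big)\\
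&+\sum_i\Big(\frac{|\mathbf Q_i|^2}{4E}-\mathbf Q_i\cdot\boldsymbol\tau_i+Un_{i1}n_{i2}\Big).
\end{aligned}\tag{1}
$$

Here $c_{ia}$ annihilates the $3a^2-r^2$ orbital along the cubic axis $a$, and $\boldsymbol\tau$ consists of the two real Pauli matrices of the $e_g$ doublet. The bandwidth is $6t$, the Jahn–Teller energy is $E$, and the electron number is $N_e=(1-x)N$. Define

$$
u=\frac{t^2}{4E+U},\qquad \lambda=\frac{2J}{u},\qquad v=\frac Vu,\qquad \rho=\frac{U}{4E}.
$$

The narrow-band limit is $t/E\to0$ at fixed $\lambda>0$, $\rho\ge0$, and $v\ge1$. The last condition is assumed throughout. Constants in error terms may depend on these ratios, but not on $L$.

### B. Reduction to a classical model

In this limit each site holds either a hole or one electron in a real orbital. The overlaps of that orbital with the three axes are $f^a=\frac12[1+\cos(\phi-2\pi a/3)]$. They satisfy

$$
\sum_af^a=\tfrac32,\qquad \sum_a(f^a)^2=\tfrac98,\qquad
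\alpha f^1+\beta f^2\ge\tfrac12\Big(\alpha+\beta-\sqrt{\alpha^2+\beta^2-\alpha\beta}\Big).\tag{2}
$$

For any two spins put $d=|\mathbf S-\mathbf S'|^2/4$ and $s=1-d$. Give each bond $b$ the weight

$$
w_b=2f\ \ (\text{eh}),\qquad w_b=f+f'-2ff'\ \ (\text{ee}),\qquad w_b=0\ \ (\text{hh}).
$$

The labels e and h denote electrons and holes, and the overlaps are taken along the bond. The first weight is virtual double exchange [10], and the second is orbital superexchange [11]. The classical energy is

$$
H_{\rm eff}=-EN_e+\sum_b\big[Vn_in_j+J(2s_b-1)-u(1+\rho\,1_{\rm eh})s_bw_b\big].\tag{3}
$$

**Lemma 1.** *Fix any spin configuration and a chemical potential $\mu=-E+O(u)$. Let $t/E$ be small.*

*(i) The minima of $H-\mu N_e$ and $H_{\rm eff}-\mu N_e$ differ by $O(Nt^3/E^2)$. Every classical configuration has a trial state with the same $N_e$ and the same energy up to this error.*

*(ii) At any minimizing $\{\mathbf Q_i\}$, the electronic ground state is nondegenerate, with a gap of at least $E/4$ to neutral and charged excitations at frozen lattice.*

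*Proof.* Omit the constant $J$ term and write $H-\mu N_e=H_0+K+R$. Here $K=\sum_bK_b$ is the hopping, $R=V\sum n_in_j-(\mu+E)N_e$, and $H_0=\sum_ih_i$. The operator $h_i$ is the on-site term of Eq. (1) plus $En_i$.

The lowest eigenvalue of $h_i$ is $\delta_i^2/4E$, where $\delta_i$ is the distance from $|\mathbf Q_i|$ to $\{0,2E\}$. The terms of $K+R$ touching site $i$ have norm $O(t)$. Comparison with $\mathbf Q_i=0$ therefore gives $\delta_i^2=O(tE)$ at every site of a minimizer. Each $h_i$ then has a nondegenerate ground state and a gap of at least $E/2$.

Part (ii) follows from the gap-stability theorem [12]. In the form needed here, a sum of uniformly bounded on-site terms with nondegenerate ground states and gaps at least $\Delta$ retains a nondegenerate ground state and a gap of at least $\Delta/2$ under even nearest-neighbor perturbations. Their local norms must be below a size-independent multiple of $\Delta$.

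For (i), use a local Schrieffer–Wolff transformation [13]. Let $P_b$ project onto the ground state $\Omega_b$ of $h_i+h_j$, with energy $\epsilon_b$. Set

$$
\chi_b=(h_i+h_j-\epsilon_b)^{-1}K_b\Omega_b,\qquad A=\sum_b\big(|\chi_b\rangle\langle\Omega_b|-\text{h.c.}\big).
$$

Then $[A,H_0]=-\sum_b(K_bP_b+P_bK_b)$, and Taylor's formula gives

$$
e^A(H_0+K+R)e^{-A}=H_0+\sum_b(1-P_b)K_b(1-P_b)+X+O(Nt^3/E^2),
$$

where $X=R+[A,K+\frac12[A,H_0]]$.

The operator $X$ is a sum of local terms $X_\alpha$ of norm $O(t^2/E)$. Let $P_\alpha$ project onto the product ground state on the support of $X_\alpha$. The Cauchy–Schwarz inequality gives

$$
X_\alpha\ge\langle X_\alpha\rangle_0-O(t^3/E^2)-O(t)(1-P_\alpha).
$$

The gap of $H_0$ absorbs all terms $O(t)(1-P)$. Hence the lowest eigenvalue is $\sum_i\delta_i^2/4E+\langle X\rangle_0+O(Nt^3/E^2)$, and the product state attains it within this error.

Finally, $\langle X\rangle_0=\langle R\rangle_0-\sum_b\langle\chi_b|K_b|\Omega_b\rangle$. At $\delta_i=0$, an eh bond contributes $-t^2sf/2E$. An ee bond contributes $-t^2s[f(1-f')+f'(1-f)]/(4E+U)$. These are the terms of Eq. (3). Nonzero $\delta_i$ changes them by $O(\delta_it^2/E^2)$, so relaxation against the cost $\delta_i^2/4E$ gains only $O(t^4/E^3)$. The transformation conserves $N_e$. ∎

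### C. Decomposition into cubes

I minimize Eq. (3) by the cluster method [14]. For an elementary cube with $k$ holes and $N_{\rm hh}$ hole–hole bonds, define

$$
\Gamma=\sum_bs_b(w_b-\lambda)-vN_{\rm hh},\qquad \Gamma'=\sum_{b\in{\rm eh}}s_bw_b .
$$

Each bond belongs to four cubes. With a bar denoting the average over cubes,

$$
\frac{H_{\rm eff}}N=-E(1-x)-3J+3V(1-2x)-\frac u4\,\overline{\Gamma+\rho\Gamma'},\qquad \bar k=8x.\tag{4}
$$

Reflection in its faces extends any cube to a period-two crystal in which all cubes have the same energy. For a fixed cube,

$$
\Gamma(\lambda)=\Gamma(\lambda')+(\lambda'-\lambda)\sum_bs_b,\qquad 0\le\sum_bs_b\le12.\tag{5}
$$

Below, $(y)_+=\max(y,0)$.

## III. Results and Discussions

Four kinds of cube occur in the ground states. An orbital is called *axial* if it has $f=1$ along one axis, and *planar* if it has $f=0$ along one axis.

**Table I.** The optimal cubes. All have $\Gamma'=12$.

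| Type | Holes | Orbitals | Spins | $\Gamma$ |
|---|---|---|---|---|
| I | 000, 111 | axial, toward the adjacent hole | parallel | $57/4-12\lambda$ |
| I′ | 000, 111 | as in I | the two clusters of a hole and its three neighbors antiparallel | $12-6\lambda$ |
| II | 110, 101, 011 | planar at 100, 010, 001, with $f=0$ toward 000; free at 000, 111 | parallel | $27/2-12\lambda$ |
| III | 000, 110, 101, 011 | planar, in a common plane | A-type, parallel within those planes | $12-8\lambda$ |

Let $G(k)$ be the piecewise linear function through the points $(k,\Gamma)$ of the following types, continued linearly to $0\le k\le8$:

- I, II, and III for $0<\lambda<3/16$;
- I and III for $3/16<\lambda<3/8$;
- I′ and III for $3/8<\lambda<1/2$, where $G(k)=12-(k+4)\lambda$.

This function is concave and decreasing, with slopes no smaller than $-3/2$.

**Lemma 2.** *Every cube satisfies $\Gamma\le G(k)$ and $\Gamma'\le12$. In each of the three ranges, $\Gamma=G(k)$ holds only for the types named, up to cubic symmetries and spin rotations.*

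**Theorem 1.** *Let $1/4\le x\le1/2$ and $L\to\infty$. In the three ranges above, the ground-state energy of $H_{\rm eff}$ is Eq. (4) with the average replaced by $G(8x)+12\rho$. The cube fractions and the mean nearest-neighbor correlation $C=\overline{\mathbf S_i\cdot\mathbf S_j}$ are those of Table II.*

*For the full Hamiltonian (1), the energy per site holds up to $O(t^3/E^2)$ and $C$ holds up to $O(t/E)$. For $\lambda\ge1/2$, $C\le(4x-1)/3+O(t/E)$.*

**Table II.** The ground-state phase diagram.

| $\lambda$ | Doping | Cube fractions | $C$ |
|---|---|---|---|
| $(0,3/16)$ | $[1/4,3/8]$ | I: $3-8x$; II: $8x-2$ | $1$ |
| $(0,3/16)$ | $[3/8,1/2]$ | II: $4-8x$; III: $8x-3$ | $3-16x/3$ |
| $(3/16,3/8)$ | $[1/4,1/2]$ | I: $2-4x$; III: $4x-1$ | $(5-8x)/3$ |
| $(3/8,1/2)$ | $[1/4,1/2]$ | I′: $2-4x$; III: $4x-1$ | $(4x-1)/3$ |

Sections A–C prove Lemma 2, one composition at a time. Section D proves the theorem.

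### A. Pr₃/₄Ca₁/₄MnO₃: two holes per cube

On an ee bond put $\xi=f+f'-\frac12$. Direct expansion and $4ff'\le(f+f')^2$ give

$$
w=f^2+f'^2+\tfrac14-\xi^2,\qquad w\ge\tfrac38+\tfrac12\xi-\tfrac12\xi^2.\tag{6}
$$

*Holes on a body diagonal.* The six electrons form a hexagon. Let $1-y_i$ be the overlap of electron $i$ toward its hole, and let $d_i$ refer to that bond. Equations (2) and (6) give

$$
\sum_{\rm hex}\xi_b=\sum_iy_i,\qquad \sum_bw_b=\tfrac{57}4-\sum_iy_i^2-\sum_{\rm hex}\xi_b^2 .
$$

Therefore

$$
\tfrac{39}4-\Gamma(\tfrac38)=\sum_i\big[y_i^2+d_i(\tfrac{13}8-2y_i)\big]+\sum_{\rm hex}\big[\xi_b^2+d_b(w_b-\tfrac38)\big].
$$

Let $d_0$ refer to the two hole spins. A hexagon bond $b=ij$ joins neighbors of different holes, so $|d_b-d_0|\le\sqrt{d_i}+\sqrt{d_j}$. Summing gives $\sum_{\rm hex}(d_b-d_0)^2\le4\sum_id_i$. By Eq. (6), the hexagon sum above is at least

$$
\tfrac12\sum_{\rm hex}\big[\xi_b^2+(d_b-d_0)\xi_b\big]+\tfrac12d_0\sum_iy_i
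\ge-\tfrac18\sum_{\rm hex}(d_b-d_0)^2\ge-\tfrac12\sum_id_i .
$$

It follows that

$$
\tfrac{39}4-\Gamma(\tfrac38)\ge\sum_i\big[y_i^2+d_i(\tfrac98-2y_i)\big]\ge\sum_i\big[(1-d_i)y_i^2+\tfrac18d_i\big].\tag{7}
$$

For $\lambda<3/8$, Eqs. (5) and (7) give $\Gamma\le57/4-12\lambda$, with equality only for type I. For $3/8<\lambda<1/2$ they give

$$
\Gamma\le12-6\lambda-\sum_i(1-d_i)y_i^2-(\tfrac12-\lambda)\sum_id_i-(\lambda-\tfrac38)\sum_{\rm hex}s_b .
$$

Thus $\Gamma\le12-6\lambda$, with equality only for type I′.

*Other arrangements.* First take $3/8\le\lambda\le1/2$. An eh bond contributes at most $(2f-\lambda)_+$. By Eq. (6), an ee bond contributes at most $f^2+f'^2$. Assign these terms to the individual electrons. By Eq. (2), an electron with zero, one, or at least two hole neighbors in the cube receives at most

$$
\tfrac98,\qquad \tfrac{17}8-\lambda,\qquad 3-2\lambda ,
$$

respectively. Table III lists the numbers $N_0,N_1,N_2$ of such electrons and the resulting bounds, using $v\ge1$.

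**Table III.** Bounds for the competing cubes.

| $k$ | Holes | $(N_0,N_1,N_2)$ | $N_{\rm hh}$ | Bound on $\Gamma$ |
|---|---|---|---|---|
| 0 | none | (8,0,0) | 0 | $9$ |
| 1 | 000 | (4,3,0) | 0 | $87/8-3\lambda$ |
| 2 | 000, 100 | (2,4,0) | 1 | $39/4-4\lambda$ |
| 2 | 000, 110 | (2,2,2) | 0 | $101/8-8\lambda$ |
| 3 | 000, 100, 010 | (1,3,1) | 2 | $17/2-5\lambda$ |
| 3 | 000, 100, 111 | (0,3,2) | 1 | $91/8-7\lambda$ |

The fourth row uses a refinement. There each ee bond has exactly one end with no hole neighbor. Call its overlap $f$, put $\kappa=\lambda-1/4$, and use

$$
(w-\lambda)_+\le f'^2+(f^2-\kappa-\xi^2)_+ .
$$

For $1/8\le\kappa\le1/4$, Eq. (2) gives $\sum_a((f^a)^2-\kappa)_+\le1-\kappa$. One overlap is at least $3/4$, and on that bond $\xi^2\ge1/16$. Such an electron therefore receives at most $19/16-\lambda$, which gives the entry.

Every bound in Table III is strictly below $12-(k+4)\lambda$. For $\lambda<3/8$, Eq. (5) with $\lambda'=3/8$ bounds $\Gamma+12\lambda$ by

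$$
\tfrac{27}2,\quad\tfrac{57}4,\quad\tfrac{51}4,\quad\tfrac{113}8,\quad\tfrac{89}8,\quad\tfrac{53}4,
$$

row by row. In this range $G(0)>G(1)>G(2)=57/4-12\lambda$ and $G(3)\ge27/2-12\lambda$. All six rows thus have $\Gamma<G(k)$.

A face of a type I cube contains one hole, which fixes the holes of the next cube. At $x=1/4$ the charge pattern is consequently one of four translates of the bcc lattice of Ref. [3].

### B. Pr₅/₈Ca₃/₈MnO₃: three holes per cube

Up to symmetry, the only three-hole arrangement missing from Table III is 110, 101, 011. These holes and the electrons at 100, 010, 001 form a ring of six sites. The electron $o$ at 000 is bonded to the three ring electrons, and the electron $p$ at 111 to the three holes.

Some bonds of $o$ and $p$ can favor antiparallel spins. The following estimate shows that the ring resists them. For three spins with mean $\bar{\mathbf S}$, let

$$
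\mathbf X_a=\tfrac12(\mathbf S_a-\bar{\mathbf S}),\qquad \sigma=\sum_a|\mathbf X_a|^2=\tfrac13\sum_{a<a'}d_{aa'}.
$$

For any fourth spin $\mathbf S_0$, any orbital, and $\kappa<1/2$,

$$
\sum_a(f^a-\kappa)d_{0a}\ge-\psi(\kappa)\sigma,\qquad \psi(\kappa)=\kappa-\frac14+\frac1{4-8\kappa}.\tag{8}
$$

To prove this, put $\mathbf r=(\mathbf S_0-\bar{\mathbf S})/2$. The left side equals

$$
(\tfrac32-3\kappa)|\mathbf r|^2-2\mathbf r\cdot\sum_a(f^a-\tfrac12)\mathbf X_a+\sum_a(f^a-\kappa)|\mathbf X_a|^2 .
$$

Since $\sum_a(f^a-\frac12)^2=3/8$, the first two terms are at least $-\sigma/(4-8\kappa)$. Each Cartesian component of $\mathbf X_a$ has the form $B\cos(\theta-2\pi a/3)$. It contributes $3B^2/2$ to $\sigma$ and $B^2[\frac34+\frac38\cos(\phi+2\theta)]$ to $\sum_af^a|\mathbf X_a|^2$. The latter sum is therefore at least $\sigma/4$, proving Eq. (8).

Write $\sigma_e$ and $\sigma_h$ for the ring electrons and the holes. For a ring electron, let $f_1,f_2,d_1,d_2$ refer to its two hole bonds, and let $f_3$ be its overlap toward $o$. It suffices to examine three values of $\lambda$.

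*The value $\lambda=3/16$.* On the bonds of $o$, use $s(w-\lambda)\le s(f_o-\lambda)+f_3$. Then

$$
\tfrac{27}2-12\lambda-\Gamma\ge\sum_a(f_o^a-\lambda)d_{oa}+\sum_a(2f_p^a-\lambda)d_{pa}+\sum_eD_e,
$$

where $D_e=(2f_1-\lambda)d_1+(2f_2-\lambda)d_2+f_3$.

The function $D_e$ is affine in $(d_1,d_2)$. By Eq. (2), its values at $(0,0)$, $(1,0)$, and $(1,1)$ are at least $0$, $(3-\sqrt3)/2-3/16>2/5$, and $13/8$. By symmetry, $D_e\ge\frac25(d_1+d_2)$.

The smallest nonzero Laplacian eigenvalue of a six-site ring is 1, so $\sum_{\rm ring}d\ge\sigma_e+\sigma_h$. Also, $\psi(3/16)=27/80$ and $2\psi(3/32)=63/208<27/80$. Equation (8) now gives

$$
\tfrac{27}2-12\lambda-\Gamma\ge\big(\tfrac25-\tfrac{27}{80}\big)\sum_{\rm ring}d\ge0 .
$$

Equality forces the ring spins to be parallel. It then forces $o$ and $p$ to align with them and $f_3=0$, which is type II. By Eq. (5), the same conclusion holds for all $\lambda<3/16$.

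*The value $\lambda=3/8$.* Since $w=(1-f_3)f_o+f_3(1-f_o)$, convexity gives

$$
(w-\lambda)_+\le(f_o-\lambda)_++(1-\lambda)f_3.\tag{9}
$$

Using $\sum_a(f_o^a-\frac38)_+\le\frac34$, one obtains

$$
\tfrac{75}8-\Gamma\ge\sum_a(2f_p^a-\tfrac38)d_{pa}+\sum_eD'_e ,
$$

where $D'_e=(2f_1-\frac38)d_1+(2f_2-\frac38)d_2+\frac{11}8f_3$.

The three corner values are now at least $0$, $(21-\sqrt{201})/16>2/5$, and $13/8$. For $d_1\ge d_2$ this implies

$$
D'_e\ge\tfrac25d_1+\tfrac65d_2\ge\tfrac3{10}\big(\sqrt{d_1}+\sqrt{d_2}\big)^2\ge\tfrac3{10}d_{hh'},
$$

where $h,h'$ are the two adjacent holes. Thus $\sum_eD'_e\ge\frac9{10}\sigma_h$. By Eq. (8), the sum involving $p$ is at least $-\frac{27}{40}\sigma_h$. Hence $\Gamma\le75/8$.

*The value $\lambda=1/2$.* By Eqs. (2) and (9), $o$ receives at most $1/2$, and each of the other four electrons receives at most 2. Thus $\Gamma\le17/2$. Equality would require parallel ring spins, but then $p$ receives at most $3/2$. The inequality is therefore strict.

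The three bounds equal $G(3)$ at these values of $\lambda$, and both $\Gamma$ and $G(3)$ are affine between them. Hence $\Gamma<G(3)$ on both open intervals. On the first interval, strictness follows because type II has $\Gamma(3/8)=9<75/8$.

The crystal generated by type II is a charge checkerboard with one quarter of its holes filled. Other stackings can be degenerate with it. All are saturated ferromagnets, because adjacent cubes share spins.

### C. Pr₁/₂Ca₁/₂MnO₃: four or more holes per cube

On ee bonds use $w\le f+f'$. Every electron then receives at most

$$
\sum_a(2f^a-\lambda)_+\le3-2\lambda ,
$$

with equality only for a planar orbital. Consequently

$$
\Gamma\le(8-k)(3-2\lambda)-vN_{\rm hh}.
$$

This is strictly below $G(k)$ for $k\ge5$, since $3-2\lambda>3/2$.

For $k=4$, equality with $G(4)$ requires $N_{\rm hh}=0$. It also requires each electron to have two parallel neighbors and one antiparallel neighbor. The spins are then collinear, and four bonds separate the two spin directions. Four bonds can cut off either an edge or a face of the cube. Cutting off an edge would give one electron two antiparallel neighbors. The cube is therefore of type III.

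It remains to bound $\Gamma'$. For $k\le2$ there are at most six eh bonds, each contributing at most 2. For $k\ge4$ there are at most four electrons, each contributing at most 3. For $k=3$, the bound $2N_1+3N_2$ takes the values 9, 12, and 12. Thus $\Gamma'\le12$, and Lemma 2 is proved. ∎

### D. External pressure versus chemical doping

*Proof of Theorem 1.* Choose a line $\ell(k)\ge G(k)$ touching $G$ at $k=8x$, with an intermediate slope if $8x$ is a kink. By Lemma 2, every cube has

$$
\ell(k)+12\rho-\Gamma-\rho\Gamma'\ge0.\tag{10}
$$

Averaging gives the stated energy as a lower bound. Slabs of the reflected crystals in Table II attain it up to an interface energy $O(L^2)$.

The left side of Eq. (10) is continuous on a compact set and vanishes only on the listed cubes. In a ground state, all but a vanishing fraction of cubes therefore lie arbitrarily close to them. The constraint $\bar k=8x$ fixes the fractions. Types I, II, III, and I′ have $C=1,1,1/3$, and 0, which completes Table II.

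For the full Hamiltonian, apply Lemma 1 with $\mu=-E+6V+2u\ell'$, where $\ell'$ is the slope of $\ell$. This gives the lower bound at doping $x$. The number-conserving trial states give the upper bound.

The ground-state energy is concave in $J$, and in any ground state $3C$ lies between its one-sided derivatives. Difference quotients over a fixed interval of $\lambda$ therefore determine $C$ up to $O(t^3/E^2u)=O(t/E)$. Concavity also makes $C$ nonincreasing in $\lambda$, which covers $\lambda\ge1/2$. ∎

The ferromagnets survive thermal fluctuations if the spins have an easy axis, as the orthorhombic structure of PCMO permits.

**Theorem 2.** *Add $-D\sum_i(S_i^z)^2$ to $H_{\rm eff}$, with any $D>0$. Choose $\mu$ so that all minimizing cubes are of type I or II. Below a positive temperature independent of $L$, $\langle\mathbf S_i\cdot\mathbf S_j\rangle\ge1/2$ for all $i,j$. If only type I minimizes, the bcc hole pattern also has long-range order.*

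Lemma 2 supplies an open interval of such $\mu$ for type I when $\lambda<3/8$, and for type II when $\lambda<3/16$.

*Proof.* Call a cube bad if it lies farther than a small $\varepsilon$ from every minimizing cube. By compactness, a bad cube has excess energy at least some $\delta>0$. Restricting the partition function to a small neighborhood of one ground state shows that all cubes are bad with probability at most $(c\,e^{-\delta/2T})^N$, with $c$ independent of $L$ and $T$.

The interactions are nearest-neighbor and reflection invariant, so the Gibbs measure is reflection positive in planes through sites. The chessboard estimate [15] states that any $m$ specified cubes are bad with probability at most the $m/N$ power of the probability that all are bad. Here this is at most $(c\,e^{-\delta/2T})^m$.

The Peierls sum over separating sets of bad cubes then tends to zero as $T\to0$, uniformly in $L$. Any two cubes are thus joined, with probability close to one, by a chain of good cubes sharing faces. Along that chain all spins stay near the same direction $\pm\hat z$. For type I, the hole pattern also propagates. ∎

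By Lemma 1(ii), no change of the spin configuration closes the electronic gap of the relaxed lattice. Magnetic ordering in this regime is therefore decoupled from metallization.

Table II now separates the two variables of Ref. [1]. Away from the boundaries, the narrow-band insulator is a saturated ferromagnet precisely under the following conditions:

| Doping | Condition |
|---|---|
| $x=1/4$ | $t^2>\frac{16}3J(4E+U)$ |
| $1/4<x\le3/8$ | $t^2>\frac{32}3J(4E+U)$ |
| $3/8<x\le1/2$ | never, for any $J>0$ |

At fixed interaction energies, the second threshold bandwidth is exactly $\sqrt2$ times the first. Above $x=3/8$, band filling alone excludes the saturated ferromagnetic insulator. Pressure moves the system through Table II only by changing $\lambda$. A re-entrant loss of ferromagnetism within this regime therefore requires $J(4E+U)/t^2$ to be nonmonotonic.

For $3/16<\lambda<3/8$, one set of couplings gives ferromagnetic fractions of 100%, 80%, and 60% at $x=0.25$, $0.30$, and $0.35$. This reproduces the ambient-pressure trend, including a pure ferromagnetic insulator in the sample whose transitions never couple. It also supports the suggestion of Ref. [1] that this sample is charge ordered, although resonant x-ray scattering did not detect such order [16].

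The comparison is qualitative, because $t/E$ is of order one in PCMO [5]. The model overestimates the ferromagnetism at $x=0.35$, and its antiferromagnet is A-type rather than the pseudo-CE state seen at ambient pressure. It omits cooperative elasticity, chemical disorder, and long-range Coulomb forces. At finite $t/E$, saturation is proved only up to $O(t/E)$, and Theorem 2 concerns the limiting model. Nothing is proved here about the metal reached at larger bandwidth.

## IV. Summary

The narrow-band two-orbital model has been solved for $1/4\le x\le1/2$, with exact magnetic boundaries at $\lambda=3/16$ and $3/8$. The boundaries hold for every $U\ge0$ and every $v\ge1$. Saturated ferromagnetism without metallicity requires $x\le3/8$, and above $x=1/4$ it requires a bandwidth larger by $\sqrt2$. The orbital-polaron lattice is a global ground state at $x=1/4$, and a second charge-ordered ferromagnet occurs at $x=3/8$. Diffraction under pressure near these two dopings could test the predicted patterns and phase fractions.
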